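\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\call}{{\mathcal L}}

\title[A short proof of increasing stability]{A short proof of increasing stability for the conductivity and attenuation coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the increasing stability estimate of Isakov, Lai and Wang for the conductivity in the time-harmonic Maxwell equations. Complex geometrical optics solutions are constructed directly, as absolutely convergent Fourier series, and one pair of them suffices. The resulting bound is sharper than the original one and needs weaker hypotheses. The same argument applies to the Schr\"odinger equation with attenuation.
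\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof that a small conductivity is determined by electromagnetic boundary data with a stability that improves as the frequency grows. This is the main theorem of Isakov, Lai and Wang \cite{ILW}. We work with the electric field itself and solve the constant coefficient equation one Fourier mode at a time. We then test the data with a single pair of solutions, tuned to a point where the Fourier transform of the difference of the conductivities is largest.

Complex geometrical optics (CGO) solutions were used by Sylvester and Uhlmann \cite{SU} to prove uniqueness in the inverse conductivity problem. Stability in that problem is logarithmic \cite{A} and in general no better \cite{M}. For the Schr\"odinger equation the logarithmic term is known to decay with the frequency \cite{I, INUW, IN}, also when there is a constant attenuation \cite{IW}. For the Maxwell equations, uniqueness was proved in \cite{SuU} for nearly constant coefficients, in \cite{CP} for constant permeability, and in \cite{OPS} for general isotropic media. Caro \cite{Ca} obtained logarithmic stability.

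The proof in \cite{ILW} passes to an $8\times8$ Schr\"odinger system, following \cite{OS, Ca}. It takes two families of CGO solutions from \cite{Ca}, which rest on weighted estimates for the Faddeev operator. It then bounds the resulting matrix terms one by one and absorbs the errors in a negative Sobolev norm by means of convolution estimates. We know of no other proof for the nonlinear problem. The linearized problem, where exact exponentials are available and there is no error to absorb, was treated by Isakov, Lu and Xu \cite{ILX}.

Our proof needs none of these steps and is close to the linearized one. It rests on two observations. First, in an $\ell^1$ norm of Fourier coefficients that includes the divergence, the operator $\nabla\times\nabla\times{}-\omega^2$ has a right inverse of size $O(1/\omega)$, uniformly in the complex wave vector. Since the norm is an $\ell^1$ norm, this can be checked on one plane wave. The conductivity enters the equation as $i\omega\sigma$, so for small $\sigma$ a Neumann series gives CGO solutions. Second, multiplication by a Fourier series of $\ell^1$ norm at most $1/2$ shrinks the maximum of a Fourier transform by at least half. This disposes of the error term in one line.

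Several ingredients are borrowed. Avoiding the zeros of a symbol by averaging over a complex circle is the classical device behind H\"ormander's regular fundamental solutions \cite[Sections 7.3 and 10.2]{Ho}, which were applied to CGO solutions in \cite{I91, IW}. The use of Fourier series to construct CGO solutions is due to H\"ahner \cite{Ha}. A fixed point equation for the electric field appears in \cite{CP}. Our wave vectors and polarization are those of \cite{ILX}. Absorption of the remainder is used in \cite{NUW, INUW, ILW} in Sobolev norms, and in \cite{LST} in the maximum norm of finitely many Fourier coefficients of a potential. We do not use any result of these papers.

Section 2 contains the notation and the statements. Section 3 is the complete proof for the Maxwell equations. In Section 4 we adapt it to the Schr\"odinger equation, which gives the other theorem of \cite{ILW}.

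\section{Preliminaries and main results}

Let $\Omega$ be a Lipschitz domain contained in the unit ball $B\subset\mathbb R^3$, with outer normal $\nu$, and let $\omega\ge1$. As in \cite{ILW}, $\|\cdot\|_{(t)}(\Omega)$ is the norm of $H^t(\Omega)$. For $t<0$ we take the $H^t(\mathbb R^3)$ norm of the extension by zero, which dominates the other usual definitions. Dot and cross products on $\mathbb C^3$ are bilinear, and $|\cdot|$ is the Hermitian norm. The space $H(\curl;\Omega)$ has the norm
\[
\|v\|_{\curl}=\|v\|_{(0)}(\Omega)+\|\nabla\times v\|_{(0)}(\Omega).
\]

We use three standard facts about bounded Lipschitz domains \cite{St, GR}. There is an extension operator that is bounded from $H^t(\Omega)$ to $H^t(\mathbb R^3)$ for every integer $t\ge0$. The trace is bounded from $H^1(\Omega)$ to $H^{1/2}(\partial\Omega)$. Fields that are smooth on $\overline\Omega$ are dense in $H(\curl;\Omega)$.

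\subsection{Maxwell equations}

With permittivity and permeability equal to $1$, the equations are
\begin{equation}\label{max}
\nabla\times E=i\omega H,\qquad \nabla\times H=(\sigma-i\omega)E\qquad\text{in }\Omega.
\end{equation}
The tangential trace $\nu\times v$ of $v\in H(\curl;\Omega)$ is the functional on traces of fields $w\in H^1(\Omega)$ given by
\begin{equation}\label{b}
b(v,w)=\int_\Omega\big((\nabla\times v)\cdot w-v\cdot(\nabla\times w)\big)\,dx.
\end{equation}
These traces form a space $TH$ with the norm $\|f\|_{TH}=\inf\{\|v\|_{\curl}:\nu\times v=f\}$. Let $\calc_j$ be the set of pairs $(\nu\times E,\nu\times H)$, where $E,H\in H(\curl;\Omega)$ solve \eqref{max} with $\sigma=\sigma_j$. The distance $\epsilon$ between $\calc_1$ and $\calc_2$ used in \cite{ILW} is the least number such that
\begin{equation}\label{dist}
\inf_{(f',g')\in\calc_k}\|(f,g)-(f',g')\|_{TH\times TH}\le\epsilon\|f\|_{TH}
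\end{equation}
for all $(f,g)\in\calc_j$ and $\{j,k\}=\{1,2\}$. We write $\cale=-\log\epsilon$.

\begin{theorem}\label{main}
There is $m>0$, depending only on $\Omega$, with the following property. Let $s>3/2$, let $n\ge1$ be an integer, and suppose that $\epsilon<1$ and
\[
\|\sigma_j\|_{(3)}(\Omega)\le m\quad(j=1,2),\qquad \|\sigma_1-\sigma_2\|_{(n)}(\Omega)\le M.
\]
If $n\ge2$, suppose also that $\sigma_1-\sigma_2$ has compact support in $\Omega$. Then
\begin{equation}\label{mainineq}
\|\sigma_1-\sigma_2\|_{(-s)}(\Omega)\le C\big(\omega^2\epsilon+(\omega+\cale)^{-n}\big),
\end{equation}
where $C$ depends only on $s,n,M,\Omega$. (For $\epsilon=0$ the right side is zero.)
\end{theorem}

The main theorem of \cite{ILW}, Theorem 2.2 of the arXiv version, assumes that $s>3/2$ is an integer, $\|\sigma_j\|_{(2s+2)}(\Omega)\le m$, $\supp(\sigma_1-\sigma_2)\subset\Omega$, $\omega>1$, and $\cale$ is large. It asserts that
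\begin{equation}\label{ilw}
\begin{split}
\|\sigma_1-\sigma_2\|_{(-s)}(\Omega)\le{}& C\omega^{-1}(\omega^2+\cale^2)^{3/2}\epsilon^{1/2}\\
&+C(\omega+\cale)^{-(2s-3)/2}+C(\omega+\cale)^{-1},
\end{split}
\end{equation}
with $m$ and $C$ depending on $s,\Omega$. Since $\omega^2\epsilon\le\omega^{-1}(\omega^2+\cale^2)^{3/2}\epsilon^{1/2}$, this follows from Theorem~\ref{main} with $n=1$ and $M=2m$, even without the support condition. Under the full hypotheses of \cite{ILW} we may take $n=2s+2$, which improves both the data term and the logarithmic term.

\subsection{Schr\"odinger equation with attenuation}

Here the equation is
\begin{equation}\label{sch}
-\Delta u-\omega^2u+qu=0\quad\text{in }\Omega,\qquad q=i\omega\sigma+c.
\end{equation}
Now $\calc_j\subset H^{1/2}(\partial\Omega)\times H^{-1/2}(\partial\Omega)$ consists of the pairs $(u,\partial_\nu u)$, where $u\in H^1(\Omega)$ solves \eqref{sch} with $q=q_j=i\omega\sigma_j+c_j$. The distance $\epsilon$ is defined as in \eqref{dist}, with the norm of this product space on the left and with $\epsilon\|(f,g)\|$ on the right.

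\begin{theorem}\label{mainsch}
There is $m>0$, depending only on $\Omega$, with the following property. Let $s>3/2$, let $n\ge1$ be an integer, and let $q_1-q_2$ have compact support in $\Omega$. Suppose that $\epsilon<1$ and
\[
\|\sigma_j\|_{(2)}(\Omega)\le m,\qquad \|c_j\|_{(2)}(\Omega)\le M,\qquad \|q_1-q_2\|_{(n)}(\Omega)\le M\omega.
\]
Then, with $C$ depending only on $s,n,M,\Omega$,
\[
\|q_1-q_2\|_{(-s)}(\Omega)\le C\big(\omega^2\epsilon+\omega(\omega+\cale)^{-n}\big).
\]
\end{theorem}

Theorem 2.1 of \cite{ILW} assumes bounds in $H^{2s}(\Omega)$ and has the exponent $(2s-3)/2$ in place of $n$. Its estimate follows on taking $n=\lfloor 2s\rfloor$.

\section{Stability estimates for Maxwell equations}\label{sec3}

In this section we prove Theorem~\ref{main}. Until its proof begins, $C$ denotes constants that depend at most on $\Omega$.

\subsection{A right inverse}

Put $p(\lambda)=\lambda\cdot\lambda-\omega^2$ and $\call=\nabla\times\nabla\times{}-\omega^2$. Every wave vector is the center of a small circle, possibly of radius zero, on which $p$ is large.

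\begin{lemma}\label{shift}
For each $\lambda\in\mathbb C^3$ there is $h\in\mathbb C^3$ with $|h|\le1/2$ such that all points $\mu=\lambda+e^{i\theta}h$, $\theta\in\mathbb R$, satisfy
\begin{equation}\label{good}
|p(\mu)|\ge(\omega+|\mu|)/18.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\omega+|\lambda|$. As $\omega+|\mu|\le3L/2$, it is enough to arrange that $|p(\mu)|\ge L/12$. If $|p(\lambda)|\ge L/12$, take $h=0$. Otherwise $|\lambda|\ge\omega/2$, because $|\lambda|<\omega/2$ would give $|p(\lambda)|\ge3\omega^2/4\ge L/2$. Hence $|\lambda|\ge1/2$ and $|\lambda|\ge L/3$. For $h=\overline\lambda/(2|\lambda|)$ we get
\[
|p(\mu)|=\big|e^{i\theta}|\lambda|+e^{2i\theta}h\cdot h+p(\lambda)\big|
\ge|\lambda|-\frac14-\frac L{12}\ge\frac{|\lambda|}2-\frac L{12}\ge\frac L{12}.\qedhere
\]
\end{proof}

For a scalar or vector function $u=\sum_{k\in\mathbb Z^3}u_ke^{ik\cdot x}$ on the torus $\mathbb T^3=\mathbb R^3/2\pi\mathbb Z^3$, let $\|u\|_A=\sum|u_k|$. Then $\|u\cdot v\|_A\le\|u\|_A\|v\|_A$. Fix $\chi\in C_0^\infty((-\pi,\pi)^3)$ equal to $1$ near $\overline B$. Functions that contain the factor $\chi$ are extended periodically.

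Let $\zeta\in\mathbb C^3$ satisfy $\zeta\cdot\zeta=\omega^2$, so that $|\zeta|\ge\omega\ge1$. For $a,\lambda\in\mathbb C^3$ and for periodic vector fields $u$ we put
\[
[a]_\lambda=|a|+|\lambda\cdot a|+|\zeta|^{-1}|\lambda\times a|,\qquad
\|u\|_X=\sum_k[u_k]_{\zeta+k}.
\]
Let $X$ be the Banach space of fields with $\|u\|_X<\infty$. Termwise differentiation gives
\begin{equation}\label{sup}
|e^{i\zeta\cdot x}u|+|\zeta|^{-1}|\nabla\times(e^{i\zeta\cdot x}u)|\le e^{|\im\zeta|}\|u\|_X\quad\text{in }B.
\end{equation}
Clearly
\begin{equation}\label{slow}
[a]_{\lambda+l}\le(1+2|l|)[a]_\lambda\quad\text{for all }l\in\mathbb C^3.
\end{equation}
Therefore, for scalar $\phi$,
\begin{equation}\label{mult}
\|\phi u\|_X\le\sum_l(1+2|l|)|\phi_l|\,\|u\|_X\le C\|\phi\|_{(3)}(\mathbb T^3)\,\|u\|_X,
\end{equation}
by the Cauchy--Schwarz inequality and $\sum_{l\in\mathbb Z^3}(1+|l|)^{-4}<\infty$.

\begin{lemma}\label{inverse}
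There is a linear operator $G:X\to X$, with $\|G\|\le C$ independently of $\omega$ and $\zeta$, such that for all $v\in X$
\begin{equation}\label{G}
\call(e^{i\zeta\cdot x}Gv)=\omega e^{i\zeta\cdot x}v\quad\text{in }B,
\end{equation}
in the sense of distributions.
\end{lemma}

\begin{proof}
The norm of $X$ is a sum over the modes, and convergence in $X$ is uniform. So it suffices to define $G$ on each mode $v=ae^{ik\cdot x}$, linearly in $a$, and to verify the bound and \eqref{G} there.

For $\mu$ satisfying \eqref{good}, let
\[
V(\mu)=\frac{\omega^2a-(\mu\cdot a)\mu}{\omega\,p(\mu)}.
\]
Then $\mu\cdot V=-(\mu\cdot a)/\omega$ and $\mu\times V=\omega(\mu\times a)/p(\mu)$. The first identity gives
\begin{equation}\label{plane}
\call(Ve^{i\mu\cdot x})=\big(p(\mu)V-(\mu\cdot V)\mu\big)e^{i\mu\cdot x}=\omega ae^{i\mu\cdot x}.
\end{equation}
By \eqref{good} we have $|V|\le18(|a|+|\mu\cdot a|)$ and $|\mu\times V|\le18|\mu\times a|$. Thus $[V(\mu)]_\mu\le19[a]_\mu$.

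Now let $\lambda=\zeta+k$, take $\mu=\mu(\theta)$ from Lemma~\ref{shift}, and define
\begin{equation}\label{defG}
G(ae^{ik\cdot x})=\frac1{2\pi}\int_0^{2\pi}\chi(x)e^{i(\mu-\lambda)\cdot x}\,V(\mu)e^{ik\cdot x}\,d\theta .
\end{equation}
Since $|\mu-\lambda|\le1/2$, the functions $\chi e^{i(\mu-\lambda)\cdot x}$ are uniformly bounded in $H^3(\mathbb T^3)$, and \eqref{slow} gives
\[
[V(\mu)]_\lambda\le2[V(\mu)]_\mu\le38[a]_\mu\le76[a]_\lambda.
\]
So $\|Gv\|_X\le C\|v\|_X$ by \eqref{mult}. In $B$, the field $e^{i\zeta\cdot x}Gv$ is the average over $\theta$ of $V(\mu)e^{i\mu\cdot x}$. By \eqref{plane}, $\call$ maps it to the average of $\omega ae^{i\mu\cdot x}$. This average equals $\omega ae^{i\lambda\cdot x}$, by the mean value property of the entire function $z\mapsto e^{i(\lambda+zh)\cdot x}$.
\end{proof}

\subsection{Construction of CGO solutions}

\begin{proposition}\label{cgo}
There is $m\in(0,1]$, depending only on $\Omega$, such that the following holds whenever $\|\sigma\|_{(3)}(\Omega)\le m$. If $\zeta\cdot\zeta=\omega^2$ and $\eta$ is a real unit vector with $\zeta\cdot\eta=0$, then \eqref{max} has a solution with
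\[
E=e^{i\zeta\cdot x}(\eta+r),\qquad \|r\|_A\le\tfrac15,\qquad
\|E\|_{\curl}+\|H\|_{\curl}\le C|\zeta|e^{|\im\zeta|}.
\]
\end{proposition}

\begin{proof}
Extend $\sigma$ to $\mathbb R^3$ and multiply by $\chi$, so that $\|\sigma\|_{(3)}(\mathbb T^3)\le Cm$. By \eqref{mult} and Lemma~\ref{inverse}, the operator $u\mapsto G(i\sigma u)$ on $X$ has norm at most $Cm$. Choose $m$ so that this is at most $1/11$. Since $\|\eta\|_X\le2$, the Neumann series for
\[
u=\eta+G(i\sigma u)
\]
converges to $u=\eta+r$ with $\|r\|_A\le\|r\|_X\le1/5$.

Let $E=e^{i\zeta\cdot x}u$ and $H=(i\omega)^{-1}\nabla\times E$. As $\call(\eta e^{i\zeta\cdot x})=0$, \eqref{G} gives $\call E=i\omega\sigma E$, which is the second equation in \eqref{max}. Finally, \eqref{sup} bounds $E$, $\nabla\times E$ and $H$, and the second equation in \eqref{max} bounds $\nabla\times H$.
\end{proof}

\subsection{Stability estimates}

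Write $\tilde\sigma=\sigma_1-\sigma_2$. The data enter through the usual consequence of Green's formula.

\begin{proposition}\label{green}
If $E_j,H_j\in H(\curl;\Omega)$ solve \eqref{max} with $\sigma=\sigma_j$, $j=1,2$, then
\[
\Big|\int_\Omega\tilde\sigma\,E_1\cdot E_2\,dx\Big|\le\epsilon\,\|E_1\|_{\curl}\big(\|E_2\|_{\curl}+\|H_2\|_{\curl}\big).
\]
\end{proposition}

\begin{proof}
By density, the form \eqref{b} depends on $v$ only through $\nu\times v$, for every $w\in H(\curl;\Omega)$. Hence $|b(v,w)|\le\|\nu\times v\|_{TH}\|w\|_{\curl}$. From \eqref{max},
\[
b(E_1,H_2)+b(H_1,E_2)=\int_\Omega\tilde\sigma\,E_1\cdot E_2\,dx.
\]
By the same computation, the left side vanishes if $(E_1,H_1)$ is replaced by any solution $(E',H')$ with conductivity $\sigma_2$. So the integral equals $b(E_1-E',H_2)+b(H_1-H',E_2)$. Take the infimum over $(E',H')$ and use \eqref{dist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
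The function $F(\xi)=\int_\Omega\tilde\sigma e^{-i\xi\cdot x}dx$ is continuous on $\mathbb R^3$ and tends to zero at infinity. Fix a point $\xi$ where $|F|$ attains its maximum $N$. Since $s>3/2$, we have $\|\tilde\sigma\|_{(-s)}(\Omega)\le CN$, so it suffices to bound $N$.

Choose real orthonormal vectors $e,\eta$ orthogonal to $\xi$, and put
\[
\zeta_1=-\frac\xi2+\Big(\omega^2-\frac{|\xi|^2}4\Big)^{1/2}e,\qquad \zeta_2=-\xi-\zeta_1,
\]
where the square root may be imaginary. Then $\zeta_j\cdot\zeta_j=\omega^2$ and $\zeta_j\cdot\eta=0$. Moreover,
\[
|\im\zeta_j|=\tau:=\big(\max\{|\xi|^2/4-\omega^2,\,0\}\big)^{1/2},\qquad|\zeta_j|^2=\omega^2+2\tau^2.
\]
The solutions given by Proposition~\ref{cgo} for $\sigma_j,\zeta_j,\eta$ satisfy
\[
E_1\cdot E_2=e^{-i\xi\cdot x}(1+\psi),\qquad \psi=\eta\cdot r_1+\eta\cdot r_2+r_1\cdot r_2,\qquad\|\psi\|_A\le\tfrac12 .
\]
Therefore
\begin{equation}\label{absorb}
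\Big|\int_\Omega\tilde\sigma\,E_1\cdot E_2\,dx\Big|=\Big|F(\xi)+\sum_k\psi_kF(\xi-k)\Big|\ge\frac N2,
\end{equation}
and Propositions \ref{cgo} and \ref{green} yield
\begin{equation}\label{low}
N\le C(\omega^2+\tau^2)e^{2\tau}\epsilon.
\end{equation}
If $\epsilon=0$ we are done. On the other hand, integrating by parts $n$ times gives
\begin{equation}\label{high}
|\xi|^nN\le C\|\tilde\sigma\|_{(n)}(\Omega)\le C.
\end{equation}
For $n\ge2$ there are no boundary terms, and for $n=1$ the boundary term is controlled by the trace theorem. There are three cases.
\begin{itemize}
\item[(i)] If $|\xi|\le2\omega$, then $\tau=0$, and \eqref{low} gives $N\le C\omega^2\epsilon$.
\item[(ii)] If $2\omega<|\xi|\le\cale/2$, then $\omega,\tau\le\cale/4$, and \eqref{low} gives
\[
N\le C\cale^2e^{-\cale/2}\le C\cale^{-n}\le C(\omega+\cale)^{-n}.
\]
\item[(iii)] If $|\xi|>\max\{2\omega,\cale/2\}$, then $\omega+\cale\le3|\xi|$, and \eqref{high} gives $N\le C(\omega+\cale)^{-n}$.
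\end{itemize}
This proves \eqref{mainineq}.
\end{proof}

\section{Stability estimates for Schr\"odinger equation}

The only new point is that $c_j$ need not be small. We compensate for this by keeping $|\im\zeta|$ above a fixed constant $R$.

\begin{proof}[Proof of Theorem \ref{mainsch}]
Let $\zeta\cdot\zeta=\omega^2$. On scalar functions define $G(e^{ik\cdot x})$ by \eqref{defG}, with $1/p(\mu)$ in place of $V(\mu)$. As before, $(-\Delta-\omega^2)(e^{i\zeta\cdot x}Gv)=e^{i\zeta\cdot x}v$ near $\overline B$ whenever $\|v\|_A<\infty$. From \eqref{good} and $|\mu|\ge|\im\zeta|-1/2$ we obtain, mode by mode,
\[
\|Gv\|_A\le\frac{C\|v\|_A}{\omega+|\im\zeta|},\qquad
\sup_{\overline B}|\nabla(e^{i\zeta\cdot x}Gv)|\le Ce^{|\im\zeta|}\|v\|_A,
\]
with an absolute constant $C$. The series for the gradient converges uniformly near $\overline B$.

Extend $q=q_j$ to the torus as in Proposition~\ref{cgo}. Since $\|\cdot\|_A\le C\|\cdot\|_{(2)}(\mathbb T^3)$, we have $\|q\|_A\le C_\Omega(m\omega+M)$. If $|\im\zeta|\ge R$, the operator $w\mapsto G(qw)$ therefore has norm at most $C_\Omega(m+M/R)$. Choose $m=m(\Omega)$ and $R=R(\Omega,M)$ so that this is at most $1/6$. Solving $w=1-G(qw)$, we get a solution $u=e^{i\zeta\cdot x}w$ of \eqref{sch} with $\|w-1\|_A\le1/5$. It is $C^1$ near $\overline B$, with $|u|+|\nabla u|\le C|\zeta|e^{|\im\zeta|}$ on $\overline B$. Hence its Cauchy data have norm at most $C|\zeta|e^{|\im\zeta|}$.

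Define $F,N,\xi,e,\eta,\tau$ as in Section~\ref{sec3}, with $q_1-q_2$ in place of $\tilde\sigma$, and put
\[
\zeta_1=-\frac\xi2+\Big(\omega^2+R^2-\frac{|\xi|^2}4\Big)^{1/2}e+iR\eta,\qquad\zeta_2=-\xi-\zeta_1.
\]
Then $\zeta_j\cdot\zeta_j=\omega^2$, $|\im\zeta_j|=\max\{R,\tau\}$ and $|\zeta_j|^2=\omega^2+2|\im\zeta_j|^2$. Let $u_j$ be the corresponding solutions and $(f_j,g_j)$ their Cauchy data. By Green's formula, for every $(f',g')\in\calc_2$,
\[
\int_\Omega(q_1-q_2)u_1u_2\,dx=\langle g_1-g',f_2\rangle-\langle g_2,f_1-f'\rangle .
\]
So the integral is at most $C\epsilon\|(f_1,g_1)\|\,\|(f_2,g_2)\|$ in modulus, and it is at least $N/2$ in modulus as in \eqref{absorb}. Thus \eqref{low} holds again, while \eqref{high} becomes $|\xi|^nN\le C\omega$. The cases (i)--(iii) complete the proof.
\end{proof}

\section{Conclusion}

Smallness of $\sigma$ is used at one place, to make the Neumann series converge with $\|r\|_A\le1/5$. This single bound also removes the nonlinear error, through \eqref{absorb}. The support condition and the additional smoothness serve only to improve the decay in \eqref{high}. The argument says nothing about large conductivities, for which \cite{ILW} asks whether a constant polynomial in $\omega$ is still possible.

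\end{document}
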